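\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Optimal Snake-in-the-Box Codes for Rank Modulation under Kendall's $\tau$-Metric on an Even Number of Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the rank modulation scheme for flash memories, a snake-in-the-box code under Kendall's $\tau$-metric is a cyclic list of permutations, linked by push-to-the-top operations, which detects one adjacent transposition. The largest size $M_n$ of such a code in $S_n$ is known for all odd $n$, but for even $n$ it has been known only asymptotically. We prove that $M_n=\frac{n!}{2}-n^2-1$ for every sufficiently large even $n$. Firstly, we construct a snake of this size, which confirms the bound $\frac{n!}{2}-O(n^2)$ suggested by Holroyd. Secondly, we show that no snake is longer.
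\end{abstract}

\section{Introduction}

A flash memory stores data as charge levels in cells. Charge is easy to add to a cell, but it can be removed only by erasing a whole block, so overshooting a level is costly. The {\it rank modulation} scheme of \cite{Jiang} avoids this difficulty. A group of $n$ cells stores the permutation given by the ranking of its charge levels, and it is reprogrammed by lifting one cell above all the others, a ``push-to-the-top'' operation. A small drift of charge exchanges two adjacent ranks, so errors are measured by Kendall's $\tau$-metric \cite{Jiang2}.

A cyclic Gray code which uses push-to-the-top operations and detects one such error is called a snake-in-the-box code. Let $M_n$ be the largest size of such a code in $S_n$. These codes were introduced by Yehezkeally and Schwartz \cite{YS12}, who observed that $M_n\le n!/2$. For odd $n$, Horovitz and Etzion \cite{HE} proposed a construction of size $n!/2-n+2$. Zhang and Ge \cite{ZG} proved that it always works, and found a longer snake in $S_7$. Holroyd \cite{Hol} then settled the odd case by showing that $M_n=n!/2$ for all odd $n\ge7$.

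The even case is harder, because the last cell can be moved only by an operation that changes the parity of the permutation. Horovitz and Etzion asked whether $M_n>M_{n-1}$ is possible for even $n$, and Wang and Fu \cite{WF} showed that it is. Zhang and Ge \cite{ZG2} reached $(\frac14-o(1))n!$, and Yehezkeally and Schwartz \cite{YS17} reached $(\frac12-o(1))n!$. Holroyd \cite{Hol} proved $M_6\ge315$ and suggested that $M_n\ge n!/2-O(n^2)$ might hold for all even $n$. In the other direction, the best bound we know of is $M_n\le n!/2-\Omega(n)$, from \cite{YS12}. In this paper we close the gap, and prove that
\[
M_n=\frac{n!}{2}-n^2-1\qquad\text{for all sufficiently large even }n.
\]

Our construction uses several earlier ideas. Merging necklaces along a tree in a 3-uniform hypergraph comes from \cite{HE,ZG}, and the linkage of six cycles which corrects the parity comes from \cite{Hol}. The plan of joining long runs of even permutations through a few odd ones appears in \cite{Hol,YS17}, and the word ``bridge'' is taken from \cite{YS17}. We add a conservation law for the permutations missing from a snake, and a theorem which shows that, for the missing sets we need, this law is the only obstruction.

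The rest of the paper is organized as follows. Section \ref{sec2} contains the definitions and tools. In Section \ref{sec3} we find Hamiltonian paths that avoid prescribed permutations, and in Section \ref{sec4} we use them to construct the snake. In Section \ref{sec5} we prove $M_n\le n!/2-n^2$, and in Section \ref{sec6} we exclude equality. Section \ref{sec7} concludes the paper.

\section{Preliminaries}\label{sec2}

We write a permutation as $\pi=[\pi_1,\dots,\pi_n]$ and call its entries {\it letters}. The symbol $\alpha$ stands for a string of letters. The {\it p-transition} $t_i$, $2\le i\le n$, moves the letter in position $i$ to the front. It preserves parity exactly when $i$ is odd. The {\it neighbors} of $\pi$ are $\pi s_1,\dots,\pi s_{n-1}$, where $\pi s_i$ is $\pi$ with positions $i$ and $i+1$ exchanged. Kendall's $\tau$-distance is the distance in the resulting graph. Two permutations have at most two common neighbors.

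A {\it $\mathcal K$-snake} is a cyclic sequence of distinct permutations, called codewords, such that each is obtained from the previous one by a p-transition and no two are neighbors. In particular it never uses $t_2$. Our main result is the following.

\begin{theorem}\label{main}
For every sufficiently large even $n$, the largest $\mathcal K$-snake in $S_n$ has size $\frac{n!}{2}-n^2-1$.
\end{theorem}

Let $n$ be even. The {\it class} $w$ consists of the permutations with last letter $w$. Given a $\mathcal K$-snake, let $Y$ be its set of odd codewords, $N(Y)$ the set of their neighbors, and $D$ the set of even permutations that are not codewords. Then $N(Y)\subseteq D$, and the snake has size $n!/2-|D|+|Y|$. The members of $D\setminus N(Y)$ are called {\it extra}.

A {\it node} is an ordered pair of distinct letters. The {\it arc} of $\pi$ is the triple $\pi_1\pi_2\pi_3$, directed from its {\it tail} $\pi_1\pi_2$ to its {\it head} $\pi_2\pi_3$. We also speak of the tail and head of $\pi$. For $i\ge3$ the head of $t_i(\pi)$ is the tail of $\pi$. An even codeword is an {\it entry} if the previous codeword is odd, and its head is then an {\it entry node} of its class. It is an {\it exit} if the next codeword is odd, and its tail is then an {\it exit node}.

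\begin{lemma}\label{balance}
In each class, and for each node $ab$, the number of members of $D$ and exits with tail $ab$ equals the number of members of $D$ and entries with head $ab$.
\end{lemma}

\begin{IEEEproof}
The class has equally many even permutations with tail $ab$ and with head $ab$. A step between even codewords has odd index, so it stays in the class. Such steps match the even codewords with tail $ab$ that are not exits to those with head $ab$ that are not entries.
\end{IEEEproof}

Thus in a class with one entry and one exit, the arcs of $D$ split into closed trails and one trail from the entry node to the exit node. For $\sigma=[a,b,c,d,\dots,y,z]$ the neighbors have the following arcs:
\begin{equation}\label{arcs}
\begin{array}{c|ccccc}
\text{neighbor}&\sigma s_1&\sigma s_2&\sigma s_3&\sigma s_4,\dots,\sigma s_{n-2}&\sigma s_{n-1}\\\hline
\text{arc}&bac&acb&abd&abc&abc\\
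\text{class}&z&z&z&z&y
\end{array}
\end{equation}

A {\it bridge} is an odd codeword $\sigma$ whose previous and next codewords are even and lie in different classes. According as $t_n$ is used on both sides of $\sigma$, only before it, or only after it, the bridge leads
\[
\text{from class }\sigma_1\text{ to }\sigma_{n-1}\ (\text{type A}),\qquad
\text{from }\sigma_1\text{ to }\sigma_n\ (\text{type B}),\qquad
\text{from }\sigma_n\text{ to }\sigma_{n-1}\ (\text{type C}).
\]
Its head is an exit node of the class it leaves, and its tail is an entry node of the class it enters.

We need two standard isoperimetric estimates (for the second, compare \cite{BS}). Let $G$ be either $S_N$ with the generators $g_i=(i\ \ i{+}1)$, or $A_N$ with the generators $g_i=(i\ \ i{+}1\ \ i{+}2)$. A {\it line} is a coset $\pi\langle g_i\rangle$.

\begin{lemma}\label{iso}
Let $U\subseteq G$ be nonempty.
\begin{itemize}
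\item[(a)] At most $|U|\log_2|U|$ lines contain two or more points of $U$.
\item[(b)] At least $|U|(1-|U|/|G|)/N^2$ lines meet both $U$ and $G\setminus U$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(a) It suffices to find a point of $U$ on at most $\log_2|U|$ such lines, since we may then delete it and repeat. Let $|U|>1$, and let $j$ be the last position in which members of $U$ differ. Split $U$ by the letter in position $j$, and let $U'$ be a smallest part. A line joining $U'$ to $U\setminus U'$ belongs to the generator whose last moved position is $j$. So each point of $U'$ is on at most one such line, and induction applies to $U'$.

(b) If $\Lambda$ lines meet both sets, then $|Ug_i^{\pm1}\setminus U|\le\Lambda$. Every $g\in G$ is a product of at most $N^2$ factors $g_i^{\pm1}$, so $|Ug\setminus U|\le N^2\Lambda$. Now average over $g$.
\end{IEEEproof}

A set of edges in a 3-uniform hypergraph on $V$ is a {\it forest} if its vertex--edge incidence graph has no cycle. A forest with $(|V|-1)/2$ edges is a {\it spanning tree}. We use the following theorem of Lov\'asz \cite{Lov}; see also \cite[Ch.~11]{LP} and \cite{Szi}.

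\begin{theorem}\label{lovasz}
The largest number of edges in a forest of a 3-uniform hypergraph $(V,E)$ is the minimum of
\[
|V|-|\mathcal P|+\sum_i\Big\lfloor\frac{u_i-1}{2}\Big\rfloor
\]
over all partitions $\mathcal P$ of $V$ and $\{E_1,E_2,\dots\}$ of $E$. Here $u_i$ is the number of parts of $\mathcal P$ met by the edges in $E_i$.
\end{theorem}

\section{Merging necklaces into a path}\label{sec3}

The explicit trees of \cite{HE,ZG,Hol} are not available once permutations are deleted. We replace them by a general criterion.

\begin{lemma}\label{tree}
Let $d$ be sufficiently large, and let $(V,E)$ be a 3-uniform hypergraph with $|V|$ odd, in which two edges share at most one vertex and all degrees lie between $5d/6$ and $d$. Suppose that at least $8d$ edges meet both $U$ and $V\setminus U$ whenever both sets have more than $80$ vertices. Then there is a spanning tree.
\end{lemma}

\begin{IEEEproof}
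Take partitions as in Theorem \ref{lovasz} and put $b_i=2\lfloor(u_i-1)/2\rfloor$. As $|V|$ is odd, it suffices to prove
\begin{equation}\label{goal}
\sum_{P\in\mathcal P}(|P|-2)+\sum_ib_i\ge-2 .
\end{equation}
Call a part {\it small} if it has at most four vertices. A vertex $x$ in a small part $P$ puts the charge $1/(|P|\deg x)$ on each of its edges. Every other vertex puts $-3/(5d)$ on each of its edges. Then we erase the charge on each {\it internal} edge, that is, each edge with two vertices in the same small part.

A small part supplies a total of $1$. Its internal edges, at most six, carried a total of at most $1$, and a singleton has none. A larger part $P$ supplies at least $-\frac35|P|\ge2-|P|$. So the total charge is at least $-\sum_P(|P|-2)$. Let $c_i$ be the charge on $E_i$. We show that $c_i\le b_i$ for all $i$, with at most one exception, for which $c_i\le b_i+2$. This gives (\ref{goal}).

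Let $E_i$ meet $a_i$ small parts, with union $U_i$. Then $c_i\le a_i\le b_i+2$.

Suppose $|U_i|\le80$. An edge of $E_i$ with at most one vertex in $U_i$ has charge at most $0$. The others number at most $\binom{80}{2}$ and carry $O(1/d)$ in all. If one of them is not internal, then $u_i\ge3$ and $b_i\ge2$. So $c_i\le b_i$.

Suppose $U_i$ and its complement both have more than $80$ vertices. An edge meeting both is outside $E_i$, or is internal, or lies in $E_i$ and receives $-3/(5d)$ from some vertex. In each case it lowers the bound $c_i\le a_i$ by at least $1/(4d)$. So $c_i\le a_i-2\le b_i$.

Finally, if $U_i$ and $U_j$ each miss at most $80$ vertices, they share at least four parts, and $c_i+c_j\le a_i+a_j-4$. So at most one such index has $c_i>a_i-2$.
\end{IEEEproof}

Now let $m$ be odd, and let $\mathcal A$ be the set of even permutations, or the set of odd permutations, of $m$ letters. A {\it necklace} is an orbit of $t_m$ on $\mathcal A$, that is, a cyclic order of the letters. Suppose that
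\begin{equation}\label{triple}
[\alpha,a,b,c],\qquad[\alpha,b,c,a],\qquad[\alpha,c,a,b]
\end{equation}
are each followed by $t_m$, and lie on three disjoint cycles, or on two cycles and a path. Replacing $t_m$ by $t_{m-2}$ at these three permutations permutes their successors cyclically, and so merges the three into one \cite{HE,Hol}. We call (\ref{triple}) a {\it switch}. Each permutation lies in exactly one switch.

Fix a set of letters $W=\{w_1,\dots,w_N\}$. A permutation has {\it pattern} $0$ if it lists $W$ in the order $w_1,\dots,w_N$. It has pattern $j\ge1$ if it lists $W$ in this order with $w_j$ and $w_{j+1}$ exchanged.

\begin{theorem}\label{path}
For each $K$ the following holds for all sufficiently large odd $m$. Let $N\ge m-K$, $D\subset\mathcal A$ and $u,v\in\mathcal A\setminus D$. Assume that:
\begin{itemize}
\item[(P1)] each member of $D\cup\{u,v\}$ has a pattern and has its first three letters outside $W$, and at most $K$ members have the same pattern;
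\item[(P2)] for each pattern and each node, as many members of $D\cup\{v\}$ have this pattern and this tail as members of $D\cup\{u\}$ have this pattern and this head;
\item[(P3)] each letter of $W$ stands further left in $v$ than in $u$.
\end{itemize}
Then some path from $u$ to $v$, using p-transitions on odd indices, visits exactly the members of $\mathcal A\setminus D$, once each.
\end{theorem}

\begin{IEEEproof}
All constants depend only on $K$. After dropping $w_{N-1}$ from $W$, renumbering and tripling $K$, we may assume that no exchange involves $w_N$.

{\it Step 1: moves.} For odd $k$ with $3\le k\le m-2$, the {\it move} $\mu_k=t_m^{-1}t_k$ takes the letter in position $k$ to the end. Let $a,b\notin W$, and let $\Omega$ be a set of cyclic orders of $W$ that is connected under exchanges of adjacent letters. We claim that the members of $\mathcal A$ which begin with $ab$ and induce an order in $\Omega$ are strongly connected by $\mu_3$ and $\mu_5$.

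Regard the last $m-2$ letters as a ring. The move $\mu_3$ rotates it, and with $\mu_5$ we can replace any three consecutive letters $xyz$ by $zxy$. Fix a letter $h\notin W\cup\{a,b\}$. Moving two places at a time, $h$ reaches every second gap between the other $m-3$ letters of the ring. These are all the gaps that parity allows. If $x,y$ are adjacent among the other letters, we can therefore produce $hxy$ or $xhy$, and one more move exchanges $x$ and $y$. So we can perform any adjacent exchange on the other letters, and the claim follows.

{\it Step 2: detours.} Call the members of $t_m^{-1}(D\cup\{u\})$ {\it sources} and those of $D\cup\{v\}$ {\it sinks}. By (P1) and (P2), we can pair sources with sinks having the same pattern and the same first two letters. A permutation which is both is paired with itself. We shall join each remaining source to its sink by a path of moves, called a {\it detour}. The detours will be disjoint and have no source or sink as an inner vertex.

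The {\it zones} are the sets $\{w_{10l+1},\dots,w_{10l+4}\}$ for $1\le l\le L$, where $L$ is a large constant. To each remaining pair $(\pi,\pi')$, of pattern $j$ say, assign a zone $Z$ which is untouched by the exchange and occupies consecutive positions in all sources and sinks of pattern $j$. Use different zones for different pairs of the same pattern. Each choice excludes only $O(1)$ zones.

The detour has three parts. The first is the single move $\mu_k$, where $k$ is the odd one of the positions of the two middle letters of $Z$ in $\pi$. Let $x$ be the letter it moves. The last part is built backwards from $\pi'$. Choose $k'$ for $\pi'$ in the same way, and apply $\mu_{k'}^{-1}$, which inserts the last letter inside $Z$, until $w_N$ has been inserted. The moves in these two parts are called {\it jumps}. An inner vertex of the last part has pattern $j$. It has letters not in $W$ inside $Z$, but inside no other zone assigned to pattern $j$. So it is not a source or sink, and it is not an inner vertex of another last part.

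Let $\Omega$ consist of the cyclic orders of $W$ which agree with pattern $j$ after deleting $x$ and $w_N$, and in which either
\begin{itemize}
\item $x$ lies in the gap between the last and the first of the remaining letters of pattern $j$, or
\item $w_N$ lies between the first and the last letter of $Z$.
\end{itemize}
This set is connected, since $w_N$ is free in the first case and $x$ in the second. It contains the orders at the end of the first part and at the start of the last part. By Step 1 we can join these two permutations by a simple path whose orders lie in $\Omega$. This is the middle part.

An order in $\Omega$ determines $Z$: it is the zone that has lost a letter to the gap above, or, if there is none, the zone containing $w_N$. Deleting $Z$ and $w_N$ then reveals $j$. So the sets $\Omega$ of different pairs are disjoint, and none contains the order of a pattern. Hence the detours are as required.

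{\it Step 3: strands.} If a detour leaves $\pi$ by $\mu_k$, let $\pi$ be followed by $t_k(\pi)=t_m(\mu_k(\pi))$. Let every other permutation that is not a sink be followed by its image under $t_m$. This is a bijection from $\mathcal A\setminus(D\cup\{v\})$ to $\mathcal A\setminus(D\cup\{u\})$. It splits $\mathcal A\setminus D$ into cycles and a path from $u$ to $v$.

Let $W^\circ$ be $W$ without $w_N$ and the zones. Let $\mathcal R$ be the set of necklaces that induce on $W^\circ$ the standard cyclic order, up to one adjacent exchange. Then $|\mathcal R|=m^{O(1)}$, and all sources, sinks and detours lie in necklaces of $\mathcal R$. The other necklaces are cycles of our partition. Call the path and the remaining cycles {\it strands}.

Every cyclic strand uses $t_m$. Otherwise all its vertices lie on detours and begin with letters outside $W$. Then no letter of $W$ is ever pushed to the top. As the strand is a cycle, no pushed letter passes a letter of $W$ either, so there are no jumps. The vertices therefore lie on middle parts and induce the same order on $W$, so they lie on one detour. But then they all have the same first letter, which is absurd. It follows that every letter is pushed somewhere on a cyclic strand, since otherwise it would drift to the right. On the path, every letter of $W$ is pushed by (P3).

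Reserve the triples $w_{10l+1}w_{10l+2}w_{10l+3}$ for $L<l\le L'$, where $L'$ is a much larger constant. Take a vertex of a strand, choosing $u$ on the path. Since only $O(1)$ letters lie outside $W^\circ$, some reserved triple $abc$ occupies consecutive positions, in this order, beyond position $5$. Its letters cannot be pushed by $t_3$, by $t_5$, or by a jump. So if we follow the strand, the triple stays together until we reach a vertex $[\alpha,a,b,c]$ followed by $t_m$.

The other two permutations in the switch of this vertex lie in necklaces outside $\mathcal R$. We call these the first and second {\it partner} of the strand. A partner determines the rotated reserved triple, and hence the vertex $[\alpha,a,b,c]$. So all partners of all strands are distinct.

{\it Step 4: merging.} Let $F$ consist of $\mathcal R$ and all first partners. We claim that each necklace lies in only $O(1)$ switches meeting another necklace of $F$. The orders induced on $W^\circ$ by $F$ lie in $O(1)$ balls of radius one. The switches at a given necklace rotate its windows of three consecutive letters, and all but $O(1)$ of these windows lie in $W^\circ$. Two disjoint windows in $W^\circ$ cannot lead into the same ball, since the resulting orders are four exchanges apart. This proves the claim.

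We want the number of necklaces outside $F$ to be odd. If it is even, we use Holroyd's linkage \cite{Hol}. Take six permutations with a common prefix of length $m-5$ and the endings
\[
abcde,\quad abecd,\quad dabec,\quad cdabe,\quad cdeab,\quad bcdea .
\]
Replace $t_m$ at them by $t_{m-4},t_{m-2},t_{m-4},t_{m-4},t_{m-2},t_{m-4}$ respectively. Each receives the former successor of the one listed cyclically before it, so six necklaces merge into one cycle. Regard it as a new strand, and give it two partners by rotating three consecutive letters of the prefix in one of its necklaces. Since $|F|=m^{O(1)}$, the eight necklaces can be chosen to avoid $F$ and all earlier partners. Adding the six necklaces and the first partner to $F$ corrects the parity and preserves the claim.

Write each necklace starting from one fixed letter. This identifies the necklaces with $A_{m-1}$, and the switches that do not rotate this letter with the lines of Lemma \ref{iso}. Each point is on $d=m-3$ lines. Let $H$ be the hypergraph whose vertices are the necklaces outside $F$ and whose edges are the lines avoiding $F$. Its degrees are $d-O(1)$.

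Let $U$ consist of more than $80$ and at most half of its vertices. If $|U|\le2^{d/4}$, then at most $d|U|/4$ edges lie inside $U$ by Lemma \ref{iso}(a). So at least $d|U|/10\ge8d$ edges cross from $U$ to its complement. If $|U|>2^{d/4}$, then at least $|U|/(2m^2)-d|F|\ge8d$ edges cross by Lemma \ref{iso}(b).

By Lemma \ref{tree}, $H$ has a spanning tree. Its switches merge all necklaces outside $F$, including the second partners, into one cycle. Each strand, together with its first partner, is then merged into this cycle by its own switch. We treat the path last.
\end{IEEEproof}

\section{The construction of the snake}\label{sec4}

\begin{theorem}\label{lower}
For every sufficiently large even $n$ there is a $\mathcal K$-snake in $S_n$ of size $\frac{n!}{2}-n^2-1$.
\end{theorem}

\begin{IEEEproof}
We choose $n$ bridges which lead through all classes in a single cyclic tour, and $2n+1$ extra permutations. Write $[abcd\,|\,yz]$ for an odd permutation that begins with $abcd$ and ends with $yz$. For $1\le i\le h$ take four letters $p_i,q_i,r_i,z_i$ and four bridges
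\begin{align*}
C_i&=[r_{i-1}p_iq_ir_i\,|\,r_{i+1}z_i]\quad\text{(type C)},&
P_i&=[p_iq_ir_ir_{i-1}\,|\,r_{i+1}z_i]\quad\text{(type B)},\\
Q_i&=[q_ir_ir_{i-1}p_i\,|\,q_{i-1}z_i]\quad\text{(type A)},&
R_i&=[r_ir_{i-1}p_iq_i\,|\,p_{i-2}z_i]\quad\text{(type A)}.
\end{align*}
They lead along $q_i\to q_{i-1}$ and $p_i\to z_i\to r_{i+1}\to p_{i-1}$.

If $n=4h$, read the indices modulo $h$. This gives two cycles of classes. We join them by changing the letter in position $n-1$ to $p_4$ in $Q_1$ and to $q_0$ in $R_6$.

If $n=4h+6$, take six further letters $a,b,c,d,e,z_0$, and put $q_0=d$ and $r_0=e$. Let the letter in position $n-1$ be $a$ in $C_h$ and $P_h$, $q_h$ in $R_1$, and $b$ in $R_2$. Add the bridges $[abcd\,|\,ez_0]$ of type C and $[bcad\,|\,ez_0]$ of type B, and the following bridges of type A:
\[
[cabd\,|\,p_{h-1}z_0],\quad[adec\,|\,r_1z_0],\quad[deab\,|\,cz_0],\quad[eadb\,|\,p_hz_0].
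\]
The tour is
\[
q_h\to\dots\to q_1\to d\to c\to p_{h-1}\to z_{h-1}\to r_h\to\dots\to p_1\to z_1\to r_2\to b\to z_0\to e\to p_h\to z_h\to a\to r_1\to q_h .
\]

Next we choose extra arcs so that the conclusion of Lemma \ref{balance} holds. In each class $z_i$ the entry node equals the exit node, and the arcs of the bridges form closed trails. By (\ref{arcs}), so do the arcs of all their neighbors in this class other than the $\sigma s_3$. For $i\ge1$, write $1,2,3,4$ for $r_{i-1},p_i,q_i,r_i$. The arcs of the $\sigma s_3$ and four extra arcs, which are underlined, form the closed trail
\[
124,\ \underline{241},\ 413,\ \underline{134},\ 342,\ \underline{423},\ 231,\ \underline{312}.
\]
In class $z_0$ five extra arcs give the two closed trails
\[
abd,\ \underline{bde},\ deb,\ \underline{ebc},\ bcd,\ \underline{cde},\ \underline{dea},\ eab
\qquad\text{and}\qquad cad,\ adc,\ \underline{dca}.
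\]

For each other class, the table gives a trail from the entry node to the exit node. The trail is written as a word whose consecutive triples are its arcs. It begins with the arcs of the one or two neighbors $\sigma s_{n-1}$ in the class, and each underlined letter ends one extra arc. The first row applies unless the class is listed further down.
\[
\begin{array}{l|lll}
&r_{i+1}:\ r_{i-1}p_iq_ir_i\,\underline{p_{i+1}}&
q_{i-1}:\ q_ir_ir_{i-1}\,\underline{r_{i-2}}&
p_{i-2}:\ r_ir_{i-1}p_i\,\underline{q_{i-2}r_{i-2}}\\[3pt]\hline
n=4h&p_4:\ q_1r_1r_0\,\underline{q_4r_4}&q_0:\ r_6r_5p_6\,\underline{r_0r_{-1}}&\\[3pt]\hline
n=4h+6&a:\ r_{h-1}p_hq_hr_h\,\underline{de}&b:\ r_2r_1p_2\,\underline{ca}&c:\ dea\,\underline{b}\\[3pt]
&d:\ q_1r_1e\,\underline{a}&e:\ abca\,\underline{d}&r_1:\ ade\,\underline{p_1}\\[3pt]
&q_h:\ r_1ep_1\,\underline{r_hr_{h-1}}&p_{h-1}:\ cab\,\underline{q_{h-1}r_{h-1}}&p_h:\ ead\,\underline{q_hr_h}
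\end{array}
\]
There are $8h+1$ extra arcs when $n=4h$, and $8h+13$ when $n=4h+6$. In both cases this is $2n+1$.

We now complete each bridge to an odd permutation, and each extra arc to an even permutation in its class. Associate a bridge $\sigma$ with the classes $\sigma_1,\sigma_{n-1},\sigma_n$, and an extra permutation with its own class. Each class has $O(1)$ associated permutations. Choose them one at a time, each differing from the identity in $O(1)$ positions. Include in each a transposition of two distant letters that are fixed by the earlier permutations associated with the same classes, and if necessary another transposition to adjust the parity. Then any two permutations associated with a common class are at distance more than two.

Let $Y$ be the set of bridges, and let $D$ consist of their neighbors and the extra permutations. Then $|D|=n(n-1)+2n+1$. Before and after each bridge use $t_n$ where its type requires it, and $t_{n-2}$ otherwise. This defines one entry $u$ and one exit $v$ in each class.

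Fix a class, delete its last letter, and put $m=n-1$. Let $W$ consist of the letters $i$ with $6\le i\le n-4$ that are fixed by all associated permutations, in increasing order. A letter $i\in W$ has position $i+1$ in $u$ and position $i-1$ in $v$. In a member of $D$, all but at most two letters of $W$ are fixed. Hence $u,v\notin D$, and (P1) and (P3) hold with an absolute constant $K$.

A nonzero pattern occurs only in a class $z_l$. Its members are the $\sigma s_i$ for one $i\ge6$ and all bridges $\sigma$ of that class, and their arcs form closed trails. Since the class as a whole is balanced, (P2) follows for every pattern.

Theorem \ref{path} now gives a path from $u$ to $v$ through all even permutations of the class outside $D$. The bridges join these $n$ paths into one cycle. No two of its members are neighbors, because $N(Y)\subseteq D$. Its size is $n!/2-|D|+n=n!/2-n^2-1$.
\end{IEEEproof}

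\section{An upper bound on the size of a $\mathcal K$-snake}\label{sec5}

In this section and the next, $n$ is even and large, and we consider a $\mathcal K$-snake of size $n!/2-\delta$ with $\delta=|D|-|Y|\le n^2$. Here we show that $\delta=n^2$. After exchanging the names of two letters if necessary, we may assume $|Y|\le n!/4$.

Apply Lemma \ref{iso} in $S_n$ to $U=Y\cup N(Y)$. We have $|U|\le2|Y|+n^2$, and the number of lines leaving $U$ is $(n-1)(|N(Y)|-|Y|)\le n^3$. So $|U|=O(n^5)$ by part (b). Part (a) then gives $(n-1)|Y|\le(2|Y|+n^2)\,O(\log n)$, so $|Y|=O(n\log n)$ and $|D|=O(n^2)$. In particular every class contains even codewords.

For each class $w$, choose a run of odd codewords that leads from an even codeword of class $w$ to one of another class, and let $\xi(w)$ be its first member. Choose also a run that leads from another class into $w$, and let $\eta(w)$ be its last member. Both maps are injective, so $|Y|=n+k$ with $k\ge0$.

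\begin{lemma}\label{few}
We have $k=O(1)$, and each member of $Y$ is at distance two from $O(1)$ others.
\end{lemma}

\begin{IEEEproof}
The letter $w$ is among the last two letters of $\eta(w)$. So any permutation is within distance two of at most four of the $\eta(w)$. Counting the neighbors of all the $\eta(w)$ and of $j\le k$ further members of $Y$ gives
\[
n^2\ge|N(Y)|-|Y|\ge(n+j)(n-9)-j^2-|Y| .
\]
Take $j=\min(k,\lfloor\sqrt n\rfloor)$. As $|Y|=O(n\log n)$, we get $j=O(\log n)$, so $j=k$. Substituting $|Y|=n+k$ gives $k=O(1)$, and the second assertion follows.
\end{IEEEproof}

A codeword in the images of both $\xi$ and $\eta$ is a bridge. From now on the word ``bridge'' refers only to these, and all but at most $2k$ members of $Y$ are bridges. A class $z$ {\it owns} the first letters of its bridges of types A and B. It {\it borrows} the first letter of its bridge of type C, if it has one. A class has at most one bridge of type B and at most one of type C, and a letter is owned through at most one bridge.

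Let $L_z$ be the set of letters that $z$ owns or borrows. If $z$ borrows a letter owned by another class, call that class $z^*$. If $z$ borrows a letter that it also owns, we say that $z$ has a {\it loop}. The following fact is immediate.
\begin{itemize}
\item[($*$)] If $z\ne z'$ and $|L_z\cap L_{z'}|\ge2$, then $|L_z\cap L_{z'}|=2$, and each class borrows one of the two letters from the other. In particular $z'=z^*$.
\end{itemize}

Let $X_w$ be the number of extra permutations in class $w$. For each member of $N(Y)$ in class $w$, count its neighbors in $Y$ minus one, and let $J_w$ be the sum. The {\it cost} of the class is $\gamma_w=X_w-J_w$. Then
\begin{equation}\label{cost}
\delta=(n-2)(n+k)+\sum_w\gamma_w .
\end{equation}
By Lemma \ref{few}, $\sum J_w=O(n)$, and hence $\sum X_w=O(n)$.

Choose a permutation $f$ of $Y$ which preserves classes and {\it matches} as many $\sigma$ as possible, meaning that the head of $\sigma$ is the tail of $f\sigma$. Let $I_z$ be the number of unmatched codewords in class $z$, and let $I=\sum I_z$.

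\begin{lemma}\label{imbalance}
We have $X_z\ge(n-O(1))I_z$. Consequently $I=O(1)$.
\end{lemma}

\begin{IEEEproof}
Let $ab$ be the head of $g+\beta$ and the tail of $g$ odd codewords of class $z$, with $\beta>0$. Then $I_z$ is the sum of $\beta$ over all such nodes. Only $O(1)$ codewords $\sigma\in Y$ have $\sigma_1\in\{a,b\}$ and $z\in\{\sigma_{n-1},\sigma_n\}$, because such a bridge is one of $\xi(a),\xi(b),\xi(z),\eta(z)$. So $g=O(1)$, and by (\ref{arcs}) at most $gn+O(1)$ members of $N(Y)$ in class $z$ have tail $ab$. At least $(g+\beta)(n-O(1))$ have head $ab$, and the class has $O(1)$ exits. By Lemma \ref{balance}, at least $\beta(n-O(1))$ extra permutations of the class have tail $ab$.
\end{IEEEproof}

Call $\sigma\in Y$ {\it good} if $\sigma,f\sigma,f^2\sigma$ are bridges and $\sigma,f\sigma$ are matched. Its first three letters then lie in $L_{\sigma_n}$. Call a class {\it good} unless it is $\sigma_1$, $\sigma_{n-1}$ or $\sigma_n$ for some $\sigma\in Y$ that is not good. All but $O(k+I)$ odd codewords and classes are good, and a good class has exactly one entry and one exit. A class is a {\it host} if it contains an odd codeword, and {\it plain} otherwise.

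\begin{lemma}\label{share}
Two good bridges with a common neighbor in class $z$ have one of the following forms:
\begin{itemize}
\item[(i)] $[a,b,c,\alpha,z]$ and $[b,c,a,\alpha,z]$, and one of them has type B;
\item[(ii)] $[a,b,c,d,\alpha,z^*,z]$ and $\eta(z)=[a,b,d,c,\alpha,z,z^*]$, and neither $z$ nor $z^*$ has a bridge of type B.
\end{itemize}
Hence $J_z\le1$ for a good class, and $J_z=O(1)$ for every class.
\end{lemma}

\begin{IEEEproof}
Let the bridges be $\sigma$ and $\sigma'$. At least one lies in class $z$, since $\sigma s_{n-1}\ne\sigma's_{n-1}$.

Suppose both do. Their arcs have two common letters. One of these is not borrowed by $z$, so it begins only one bridge of $z$. Thus, after possibly interchanging them, $\sigma'=f\sigma$ or $\sigma'=f^2\sigma$, and $\sigma'$ begins with $\sigma_2\sigma_3$ or with $\sigma_3$. At distance two this forces the form (i). The two bridges have the same letter in position $n-1$ but enter different classes, so one has type B.

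Otherwise, say $\sigma$ lies in class $z$ and $\sigma'=\sigma s_js_{n-1}$ lies in class $z'\ne z$. If $j\ne3$, their arcs have three common letters, contrary to ($*$). So $j=3$ and $z'=z^*$. The two bridges have the same first letter, so one has type C and enters the class of the other. The other cannot enter its own class too, so it is not of type B. Thus $\sigma=\eta(z^*)$ and $\sigma'=\eta(z)$, which gives (ii).

Cases (i) and (ii) exclude each other, and (ii) determines the pair. Two pairs of form (i) would give two bridges entering the same class. So there is at most one pair, and it has one common neighbor in class $z$. Codewords that are not good add $O(1)$ to $J_z$.
\end{IEEEproof}

\begin{lemma}\label{host}
Let $z$ be a good host with $\kappa$ bridges. Then $\gamma_z\ge3$. If $z$ has a bridge of type C, then $\gamma_z\ge4$, and equality requires $\kappa=4$ without a loop or $\kappa=6$ with a loop.
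\end{lemma}

\begin{IEEEproof}
Along a cycle of $f$ in $z$, any three consecutive bridges have distinct first letters. So every cycle has length at least $3$, and a loop forces $\kappa\ge6$.

By (\ref{arcs}), the arcs of the $\sigma s_i$, with $\sigma$ a bridge of $z$ and $i\notin\{3,n-1\}$, form closed trails. The other arcs of $D$ in class $z$ are the arcs $\sigma_1\sigma_2\sigma_4$ of the $\sigma s_3$, the arc of $\eta(z)$ if $\eta(z)$ lies in another class, the arcs of type B bridges of other classes, which we call {\it guest arcs}, and the extra arcs. A common neighbor as in Lemma \ref{share} has been listed twice. By Lemma \ref{balance}, the guest and extra arcs split into closed trails and {\it segments}. These are trails, possibly empty, that match the following starts with the following targets.
\begin{itemize}
\item The {\it main starts} are $\sigma_2\sigma_4$ for each bridge $\sigma$ of $z$, and $ba$ in case (i).
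\item The {\it entry start} is the entry node if $\eta(z)$ lies in $z$ or case (ii) holds. Otherwise it is the head of $\eta(z)$.
\item The {\it targets} are the tails of the bridges of $z$, the node $ac$ in case (i), and the exit node.
\end{itemize}
Segments are named after their starts. Call a target {\it inner} unless it is the exit node and $z$ has no bridge of type C. An inner target is $ac$ or the tail of a bridge of $z$, so both its letters lie in $L_z$. We make four observations.

(G1) {\it A guest arc whose first letter is in $L_z$ comes from $z^*$.} Indeed, that letter is owned by the class of the guest.

(G2) {\it A guest arc whose head is an inner target comes from $z^*$, has its first letter outside $L_z$, and does not directly follow another guest arc.} This follows from ($*$): the other guest would come from a third class sharing two letters with $z^*$.

(G3) {\it A main segment with an inner target and no extra arc is empty, and starts at a node $\sigma_2\sigma_4$ where $z$ both owns and borrows $\sigma_2$.} It is empty by (G2). If $\sigma_2$ begins only one bridge of $z$, then $\sigma$ is the only bridge of $z$ with this second letter. The only inner targets beginning with $\sigma_2$ are then $\sigma_2\sigma_3$ and possibly $ac=\sigma_2\sigma_1$, and neither is $\sigma_2\sigma_4$. Also, in case (i) no bridge of $z$ has tail $ba$, since otherwise both $a$ and $b$ would begin two bridges of $z$.

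(G4) {\it A segment from $\sigma_2\sigma_4$ with $\sigma_4\notin L_z$ to an inner target has at least two extra arcs, unless it contains the guest arc from $z^*$.} A single arc cannot reach an inner target. So if there is at most one extra arc, the first or last arc is a guest arc, and (G1) or (G2) applies.

If $z$ has no bridge of type C, then there is no loop, no class $z^*$, and no case (ii). All but at most one of the $\kappa+J_z$ main segments have inner targets, so $\gamma_z\ge\kappa-1$. If $\kappa=3$, then $\sigma_4\notin L_z$ for all three bridges, and (G4) gives $X_z\ge4$. Hence $\gamma_z\ge3$.

If $z$ has a loop, then case (ii) is impossible. At most two main segments have no extra arc, so $\gamma_z\ge\kappa-2\ge4$.

Finally let $z$ have a bridge of type C and no loop. Every main segment has an extra arc. In case (ii) we have $d\notin L_z$ and there is no guest arc from $z^*$, so the segment from $bd$ has at least two. Thus $\gamma_z\ge\kappa$ in all cases. If $\kappa=3$, then (G4) gives two extra arcs in at least two segments, and in all three in case (ii). So then $\gamma_z\ge5$.
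\end{IEEEproof}

Now let $y$ be a good plain class. Its arcs from $N(Y)$, which we call {\it forced}, are the arcs of the bridges $\sigma$ with $\sigma_{n-1}=y$. Split the arcs of $D$ in the class into closed trails and a trail from the entry node to the exit node that begins with the arc of $\eta(y)$. Let $\ell(y)$ be the number of extra arcs after the last forced arc of this trail. Then $\gamma_y=X_y\ge\ell(y)$. Let $\lambda$ be the number of bridges of type C.

\begin{lemma}\label{plain}
Summing over the good plain classes, $\sum_y\max(2-\ell(y),0)\le2\lambda+O(k+I)$.
\end{lemma}

\begin{IEEEproof}
If a set of size $p$ is split into $q$ nonempty parts, then at most $2(p-q)$ elements lie in parts that are not singletons. Equality requires all parts to have size at most two.

Let $\xi(y)=[y,b,c,\dots]$, so that the exit node is $bc$. No arc in class $y$ contains the letter $y$. If $\ell(y)=0$, then another bridge also has head $bc$. So if the members of $Y$ have $q$ different heads, at most $2(n+k-q)$ classes have $\ell(y)=0$.

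Let $\mathcal N$ be the set of all heads and tails of members of $Y$, so that $|\mathcal N|\le q+I$. If $\ell(y)\le1$, then the last forced arc has $b$ as its second or third letter. So $\mathcal N$ contains both $yb$ and some $y'b$ with $y'\ne y$. At least $n-k-\lambda$ letters are owned, and all but $I$ of them are second letters of nodes in $\mathcal N$. Hence at most $2(q+I-(n-k-\lambda-I))$ classes have $\ell(y)\le1$. Adding the two bounds proves the lemma.
\end{IEEEproof}

We can now add up the costs. A good host costs at least $2$, and at least $4$ if it has a bridge of type C. Good plain classes are covered by Lemma \ref{plain}. Each of the $O(k+I)$ other classes has $\gamma_w\ge(n-O(1))I_w-O(1)$ by Lemmas \ref{imbalance} and \ref{share}, while $I_w=0$ for good classes. Therefore $\sum\gamma_w\ge2n+(n-O(1))I-O(k+I)$, and (\ref{cost}) gives
\[
\delta\ge n^2+(k+I)(n-O(1)).
\]
Since $\delta\le n^2$, we conclude that $k=I=0$ and $\delta=n^2$, and that all the estimates in this sum are equalities.

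\section{A further improvement of the upper bound}\label{sec6}

We now derive a contradiction from equality. The set $Y$ consists of $n$ bridges, which lead through all classes in a single cyclic {\it tour}, and everything is good. Call $y$ a {\it predecessor} of $x$ if $yx$ is the tail of a bridge. Equality in the proofs of Lemmas \ref{host} and \ref{plain} gives the following.
\begin{itemize}
\item[(T1)] Every host has a bridge of type C and cost $4$. Unless case (ii) holds in it, its closed trails and its entry segment have no extra arc. Each main segment then has exactly one, except that two main segments are empty if there is a loop.
\item[(T2)] In a plain class, all extra arcs lie on the trail, after its last forced arc.
\item[(T3)] A node is the head of at most two bridges. If there are two, each is $\xi(y)$ for a plain class $y$ with $\ell(y)=0$.
\item[(T4)] A letter $x$ has at most two predecessors. If it has two, then each is a plain class $y$ such that $\ell(y)\le1$ and $\xi(y)$ has tail $yx$.
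\item[(T5)] Every borrowed letter is owned.
\end{itemize}

\begin{lemma}\label{heads}
No two bridges have the same head.
\end{lemma}

\begin{IEEEproof}
Suppose that bridges in hosts $z$ and $z'$ have the arcs $eab$ and $e'ab$. Since a host borrows only one letter, $z\ne z'$. By ($*$), $e\ne e'$ and each host borrows $a$ or $b$ from the other. So both have four bridges. Let their first letters, in the order given by $f$, be $a,b,c,e$ and $a,b,c',e'$.

By (T3), the arc $e'ab$ lies in the plain class $e$, and $eab$ lies in $e'$. If both bridges had type A, the tour would close up as $e\to e'\to e$. So we may assume that $eab$ has type B. Then case (ii) does not hold in $z$, and neither does case (i), as $f$ is a 4-cycle on $z$.

By (G2), no segment in $z$ ends with a guest arc, since the only candidate is $e'ab$. So the entry segment is empty and takes the target $ea$. The exit node is $bc$ or $ce$, so no other segment ends at $ea$.

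Consider the segment from $bd$, where $[a,b,c,d,\dots]$ is the bridge of $z$ beginning with $a$. It has exactly one extra arc, which comes last. If this is its only arc, then $d\in L_z$, so $d=e$ and the target is $ea$, which is impossible. Otherwise, by (G1), it begins with the guest arc $bc'e'$. By ($*$) no further guest arc follows. Then its target begins with $e'\notin L_z$, which is again impossible.
\end{IEEEproof}

In particular no two bridges have the same tail, and case (ii) never occurs. Call a letter {\it repeated} if it begins two bridges, or equivalently ends the arcs of two bridges.

\begin{lemma}\label{rigid}
\begin{itemize}
\item[(a)] A repeated letter $x$ has two predecessors $y,y'$. The arc of the bridge with head $yx$ is the last forced arc in the plain class $y'$, and the bridge with tail $yx$ is not of type C.
\item[(b)] A host has no guest arcs, is entered by its own bridge of type B, and has an empty entry segment.
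\item[(c)] If $\sigma$ has type B, then $f^{-1}\sigma$ has the same letter in position $n-1$, and $\sigma_2$ is not repeated.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(a) By Lemma \ref{heads} and (T4), $x$ has exactly two predecessors, the bridge with tail $yx$ is $\xi(y)$, and $\ell(y')=1$. So the last forced arc in class $y'$ ends with $x$. It avoids the letter $y'$, so its head is $yx$.

(b) By Lemma \ref{heads}, no guest arc directly follows another, so there are no closed trails among the guest and extra arcs. The last guest arc of a segment would be followed by at most one arc, so it would end with a letter of $L_z$. That letter would be repeated, and by (a) the arc would lie in a plain class. So there are no guest arcs, and the entry segment is empty. If $\eta(z)$ lay in another class, its head would be a target, giving the same contradiction.

(c) By (b), the arc of $\sigma$ lies in a plain class, and it is not the first arc of the trail. By (T2) it directly follows a forced arc, which by Lemma \ref{heads} is the arc of $f^{-1}\sigma$. That arc ends with $\sigma_2$ and is not the last forced arc of the trail. By (a), $\sigma_2$ is not repeated.
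\end{IEEEproof}

\begin{lemma}\label{noloop}
No host has a loop.
\end{lemma}

\begin{IEEEproof}
Suppose a host both owns and borrows $a$. Its six bridges have arcs of the form $abc$, $bca$, $ca{\cdot}$, $ade$, $dea$, $ea{\cdot}$, and we name them by these arcs. By Lemma \ref{rigid}(c) and symmetry, we may assume that the type B bridge is $abc$ or $bca$. By Lemma \ref{rigid}(a), $bca$ has the letter $e$ in position $n-1$.

The target $ea$ is not the entry node, and the two empty main segments start with $a$. So $ea$ is reached by one extra arc from a main start $xe$ with $x\ne a$. The additional start of case (i) is the reverse of a tail, and $ea$ is the only tail beginning with $e$. So $xe=\sigma_2\sigma_4$ for a bridge $\sigma$ with $\sigma_4=e$ and $\sigma_2\ne a$. The only possibility is $\sigma=abc$.

Thus $abc$ and $bca$ differ in position $n-1$. By Lemma \ref{rigid}(c) the type B bridge is $abc$, so the type C bridge is $ade$ and the exit node is $de$. The entry segment takes the target $ab$. If case (i) holds, it involves $abc$ and $cab$, and its additional target begins with $c$. So $ad$ is the only remaining target that begins with $a$. But the two empty main segments need two such targets.
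\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
By Theorem \ref{lower} and Section \ref{sec5}, it remains to rule out $\delta=n^2$. In that case every host $z$ has four bridges, by Lemmas \ref{host} and \ref{noloop}. Write their arcs as $xpq$, $pqr$, $qrx$, $rxp$, where the first has type C. We write $q_z$ and $r_z$ when the host matters.

Each main segment is a single extra arc. So the fourth letter of each bridge lies in $L_z$, and it is the one letter of $L_z$ missing from its arc. The four main segments therefore end at the four different tails. The remaining target is the exit node $pq$, so $pq$ is also the entry node, and the bridge $pqr$ has type B. By Lemma \ref{rigid}(c), $q$ is not repeated. By Lemma \ref{rigid}(a), $p$ is not repeated, since the bridge with tail $xp$ has type C.

The borrowed letter $x$ is owned by $z^*$, by (T5), and is repeated. Applying the previous paragraph to $z^*$, we get $x=r_{z^*}$. The two predecessors of $x$ are thus $r_z$ and $q_{z^*}$. By Lemma \ref{rigid}(a), the arc $qrx$ lies in class $q_{z^*}$. Its bridge has type A, so the tour goes from $q_z$ to $q_{z^*}$. Hence the tour never leaves the plain classes $q_z$ once it has reached one of them. This is a contradiction, since it visits every class.
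\end{IEEEproof}

\section{Conclusions and future research}\label{sec7}

We have shown that the largest snake-in-the-box code in $S_n$ under Kendall's $\tau$-metric has size $n!/2-n^2-1$ for all sufficiently large even $n$. Together with Holroyd's theorem for odd $n$, this determines $M_n$ for all but finitely many $n$. We have not computed the threshold, and our proof would give a large one. Some threshold is needed, since the formula is negative for $n=4$. The values of $M_n$ for small even $n$ are left for future research, as are efficient successor and ranking algorithms for optimal snakes.

\end{document}
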